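\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\projdim}{proj\,dim}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\bight}{bight}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\chara}{char}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\one}{\mathbf 1}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\subjclass[2020]{Primary 13D02; Secondary 05E40, 13C40.}
\keywords{Binomial edge ideals, generalized binomial edge ideals, regularity, projective dimension}

\begin{document}
\title[Binomial edge ideals of large regularity]{On binomial edge ideals of maximal and almost maximal regularity}
\author{Claude}
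\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the projective dimension of all binomial edge ideals of almost maximal regularity. This disproves a conjecture of Ficarra and Sgroi and completes the list of the possible sizes of Betti tables of binomial edge ideals. We also characterize, for any number of rows, the generalized binomial edge ideals whose regularity takes one of the two largest values.
\end{abstract}
\maketitle

\section*{Introduction}

Let $I$ be a graded ideal in a polynomial ring over a field $K$. The pair $(\projdim I,\reg I)$ gives the width and the height of the Betti table of $I$, and is called the size of this table. For a class of ideals attached to graphs one may ask which sizes occur when the number of vertices is fixed. This problem was raised for edge ideals by H\`a and Hibi \cite{HaHi}, and it was solved for edge ideals of connected bipartite graphs by Erey and Hibi \cite{EH}.

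Let $G$ be a graph with $n$ vertices and $J_G$ its binomial edge ideal, see \cite{HHHKR} and \cite{O}. Matsuda and Murai \cite{MM} proved that $\reg J_G\leq n$, and Kiani and Saeedi Madani \cite{KM} showed that equality holds only for paths. One says that $J_G$ has almost maximal regularity if $\reg J_G=n-1$. The Cohen--Macaulay ideals of this kind appear in the work of Ene, Rinaldo and Terai \cite{ERT} on licci binomial edge ideals. Ficarra and Sgroi \cite{FS} found all sizes of Betti tables of binomial edge ideals of graphs on $n$ non-isolated vertices, except those of almost maximal regularity. For the missing case they conjectured that
\[
n\geq 7\quad\text{and}\quad \reg J_G=n-1\qquad\Longrightarrow\qquad \projdim J_G\leq n .
\]

Less is known about the generalized binomial edge ideals $J_{m,G}\subset S$ of Rauh \cite{R}. They are generated by $2$-minors of a matrix with $m$ rows, and $J_{2,G}=J_G$. Kumar \cite{Ku} showed that $\reg S/J_{m,G}\leq n-1$ for connected $G$, with equality if $m\geq n$. Kiani, Saeedi Madani and Zhu \cite[Question 1.2]{KMZ} asked for a combinatorial characterization of the graphs with $\reg S/J_{m,G}=r$ for $m\geq 3$. They gave one for $r=2$, and pointed out that none is known for the maximal value $r=n-1$.

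In this paper we settle the case left open by Ficarra and Sgroi, and we answer the question of Kiani, Saeedi Madani and Zhu for $r=n-1$ and $r=n-2$.

Let $G$ be connected, and let $\nu(G)$ be the number of vertices of $G$ which are not cut vertices. In Theorem~\ref{top} we show that for every $m\geq 2$,
\[
\reg S/J_{m,G}=n-1\quad\Longleftrightarrow\quad \nu(G)\leq m .
\]
For $m=2$ this is the theorem of \cite{KM}. We also show that $\reg S/J_{m,G}\geq n-2$ if and only if $\nu(G)\leq m+1$ or $G$ has an $m$-splitting, which is a certain partition of the vertex set, see Definition~\ref{splitting}. These conditions do not involve the field. There is no such characterization of the next value: Proposition~\ref{field} gives a graph for which $\reg S/J_{10,G}=n-3$ if and only if $\chara K=2$.

In Theorem~\ref{main} we compute $\projdim S/J_G$ for each graph of almost maximal regularity. It always equals the largest height of a minimal prime of $J_G$. It follows that for $n\geq 4$ the values of $\projdim J_G$ on this class are exactly the integers $p$ with
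\[
n-3\leq p\leq \left\lfloor\frac{4n-7}{3}\right\rfloor .
\]
Hence the conjecture of Ficarra and Sgroi is true for $n=7,8,9$ and false for every $n\geq 10$. The complete list of sizes is given in Corollary~\ref{sizes}.

The results on the regularity rest on the multigraded generic initial ideal of $J_{m,G}$. It is radical by Conca, De Negri and Gorla \cite{CDG2}, \cite{CDG3} for $m=2$, and by Conca, De Negri and Welker \cite{CDW} in general. For $m=2$ it has been used to study local cohomology and depth in \cite{AM} and \cite{BMS}. The results on the projective dimension are obtained by induction along an exact sequence of Ohtani \cite{O}, as was done for block graphs in \cite{EHH} and \cite{HR}.

For $m\geq 3$ it remains an open problem to list the sizes of the Betti tables of the ideals $J_{m,G}$.

\section{Weighted graphs and generalized binomial edge ideals}

All graphs are finite and simple. Let $G$ be a graph on the vertex set $V=[n]$. For $U\subset V$ we write $G[U]$ for the subgraph induced on $U$, and $G-U$ for $G[V\setminus U]$. We identify a connected component with its vertex set. Let $m\geq 2$ and $S=K[x_{iv}: i\in[m],\ v\in V]$. The {\em generalized binomial edge ideal} of $G$ is
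\[
J_{m,G}=(x_{iu}x_{jv}-x_{ju}x_{iv}:\ 1\leq i<j\leq m,\ \{u,v\}\in E(G)).
\]

A {\em weight} is a vector $h\in\NN^V$. For $B\subset V$ we set $h(B)=\sum_{v\in B}h_v$, and we denote by $\one_B$ the indicator vector of $B$.

\begin{Definition}
Let $h$ be a weight with support $Y$. The simplicial complex $D_h$ consists of the sets $U\subset V$ for which some connected component $B$ of $G-(U\setminus Y)$ satisfies
\[
h(B)-|U\cap B|\geq m .
\]
\end{Definition}

We use the usual conventions: the void complex has no reduced homology, and $\{\emptyset\}$ is the only complex with $\widetilde H_{-1}\neq 0$.

\begin{Proposition}\label{formula}
Suppose that $G$ has at least one edge. Then
\[
\reg S/J_{m,G}=n-2-\min\{j:\ \widetilde H_j(D_h;K)\neq 0\ \text{for some weight } h\}.
\]
\end{Proposition}

\begin{proof}
We may assume that $K$ is infinite. Call a weight $h$ {\em light} if $h(B)-|B|<m$ for all components $B$ of $G[\supp h]$. A weight which is componentwise smaller than a light weight is light, and all entries of a light weight are at most $m$.

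For a monomial $u\in S$ let $h(u)_v$ be the largest $i$ such that $x_{iv}$ divides $u$, and $h(u)_v=0$ if there is no such $i$. The monomials $u$ for which $h(u)$ is not light span a radical ideal $I$. It is stable under raising row indices. So it is Borel fixed for the $\ZZ^n$-grading by columns and the ordering $x_{mv}>\cdots>x_{1v}$.

We first check that $I$ is the multigraded generic initial ideal of $J_{m,G}$. That this generic initial ideal is radical is \cite[Theorem 5.1]{CDW}; we include an argument because we need its precise form. By \cite{CDG1}, a $\ZZ^n$-graded ideal with the same Hilbert series as a radical Borel fixed ideal has the latter as its generic initial ideal. Hence it suffices to show that for $a\in \NN^n$ both $(S/J_{m,G})_a$ and $(S/I)_a$ have dimension
\begin{equation}\label{hilb}
\prod_B\binom{a(B)+m-1}{m-1},
\end{equation}
where $B$ runs through the components of $G[\supp a]$.

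View a monomial of degree $a$ as a placement of $a_v$ row indices on each vertex $v$. The generators of $J_{m,G}$ allow us to exchange two indices placed on adjacent vertices. The transpositions along the edges of a connected graph generate the symmetric group. So two monomials agree modulo $J_{m,G}$ if and only if they place the same multiset of indices on each $B$. This gives \eqref{hilb} for $S/J_{m,G}$. Next, for $a_v>0$ and $0\leq d<m$, the number of monomials of degree $a_v$ in column $v$ with largest row index $d+1$ is the coefficient of $t^d$ in $(1-t)^{-a_v}$. A monomial lies outside $I$ if and only if these numbers $d$ add up to at most $m-1$ on each $B$. Thus $B$ contributes the coefficient of $t^{m-1}$ in $(1-t)^{-a(B)-1}$, and we obtain \eqref{hilb} for $S/I$.

By Conca and Varbaro \cite[Corollary 2.7]{CV}, passing to a squarefree initial ideal preserves the regularity. Together with Terai's theorem \cite[Proposition 8.1.10]{HH} this yields
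\[
\reg S/J_{m,G}=\reg S/I=\projdim I^\vee ,
\]
where $I^\vee$ is the Alexander dual of $I$. The ideal $I^\vee$ is generated by the monomials $\prod_v\prod_{i>h_v}x_{iv}$ with $h$ light. Hence it is a polarization of
\[
M=(z^{m\one_V-h}:\ h\text{ is light})\subset K[z_1,\ldots,z_n],
\]
and $\projdim I^\vee=\projdim M$.

Let $\Delta_h=\{W\subset V: h+\one_W\text{ is light}\}$. This complex is void unless $h\leq m\one_V$. The Betti numbers of $M$ lie in degrees $m\one_V-h$ with $0\leq h\leq m\one_V$, and by \cite[Theorem 1.34]{MS} we have
\[
\beta_{i,m\one_V-h}(M)=\dim_K\widetilde H_{i-1}(\Delta_h;K).
\]
For $U\subset V$ the weight $g=h+\one_{V\setminus U}$ has support $V\setminus(U\setminus \supp h)$, and $g(B)-|B|=h(B)-|U\cap B|$ for all $B$. Therefore $D_h$ is the Alexander dual of $\Delta_h$ on the ground set $V$. So $\widetilde H_{i-1}(\Delta_h;K)$ and $\widetilde H_{n-2-i}(D_h;K)$ have the same dimension, and the formula follows.
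\end{proof}

For the rest of this section $G$ is connected and $n\geq 2$. Let $Y\subset V$ be non-empty. We say that $U\subset V\setminus Y$ {\em separates} $Y$ if $Y$ is not contained in one component of $G-U$. A vertex $v$ is a {\em cut vertex} if $G-v$ is disconnected. Recall that $\nu(G)$ is the number of non-cut vertices.

If $v$ is a cut vertex, then every component $B$ of $G-v$ contains a non-cut vertex of $G$, namely any vertex of $B$ at maximal distance from $v$. A non-cut vertex separates no set. Consequently,
\begin{equation}\label{noncut}
\text{each $v\notin Y$ separates $Y$}\quad\Longleftrightarrow\quad\text{$Y$ contains all non-cut vertices.}
\end{equation}

\begin{Definition}\label{splitting}
An {\em $m$-splitting} of $G$ is a decomposition of $V$ into disjoint sets $Y$, $C$, $P$, $Q$ with $1\leq |Y|\leq m$ and $P,Q\neq\emptyset$ such that
\begin{enumerate}
\item each vertex of $C$ separates $Y$;
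\item no vertex of $P\cup Q$ separates $Y$;
\item each pair $\{p,q\}$ with $p\in P$ and $q\in Q$ separates $Y$.
\end{enumerate}
\end{Definition}

For example, two non-adjacent vertices of a cycle and the two arcs between them form a $2$-splitting with $C=\emptyset$.

\begin{Theorem}\label{top}
Let $G$ be a connected graph with $n\geq 2$ vertices, and let $m\geq 2$.
\begin{enumerate}
\item[(a)] $\reg S/J_{m,G}\leq n-1$, and equality holds if and only if $\nu(G)\leq m$.
\item[(b)] The following conditions are equivalent:
\begin{enumerate}
\item[(i)] $\reg S/J_{m,G}\geq n-2$.
\item[(ii)] $\nu(G)\leq m+1$, or $G$ has an $m$-splitting.
\end{enumerate}
\end{enumerate}
\end{Theorem}

\begin{proof}
For a weight $h$ we set $Y=\supp h$ and $e=h(V)-m$. If $e<0$, then $D_h$ is void. Since $G$ is connected, a set $U\subset Y$ is a face of $D_h$ if and only if $|U|\leq e$. Moreover,
\begin{equation}\label{ezero}
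D_h=\{U\subset V\setminus Y:\ U\text{ does not separate }Y\}\qquad\text{if } e=0.
\end{equation}
The supports of the weights with $e=0$ are exactly the sets $Y$ with $1\leq|Y|\leq m$.

(a) The inequality is clear from Proposition~\ref{formula}, and equality holds if and only if $D_h=\{\emptyset\}$ for some $h$. This happens if and only if $e=0$ and each $v\notin Y$ separates $Y$. By \eqref{noncut} such a weight exists if and only if $\nu(G)\leq m$.

(b) By Proposition~\ref{formula}, condition (i) says that some $D_h$ equals $\{\emptyset\}$ or is disconnected. By \eqref{ezero}, there is a disconnected $D_h$ with $e=0$ if and only if $G$ has an $m$-splitting.

(i)$\Rightarrow$(ii): In view of (a) and the preceding remark, we may assume that $D_h$ is disconnected for some $h$ with $e\geq 1$. All elements of $Y$ are then vertices of $D_h$. Let $v\notin Y$ be a vertex of $D_h$, and let $B$ be a component of $G-v$ with $h(B)\geq m$. If $Y\not\subset B$, then $\{v,y\}\in D_h$ for each $y\in Y\setminus B$. If $Y\subset B$, then $\{v,y\}\in D_h$ for all $y\in Y$. Thus each vertex of $D_h$ outside $Y$ is joined to a vertex of $Y$.

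It follows that $Y$ does not lie in one component of $D_h$. Hence $e=1$, since otherwise any two vertices of $Y$ would be joined. Furthermore each $v\notin Y$ separates $Y$, since otherwise $v$ would be joined to all vertices of $Y$. Now \eqref{noncut} gives $\nu(G)\leq|Y|\leq m+1$.

(ii)$\Rightarrow$(i): It remains to treat the case $\nu(G)=m+1$. Let $Y$ be the set of non-cut vertices and $h=\one_Y$. For $y\in Y$ let $D^y$ be the complex of all $U\subset V$ such that $Y\setminus\{y\}$ is disjoint from $U$ and lies in one component of $G-(U\setminus Y)$. Then $D_h=\bigcup_{y\in Y}D^y$, and $y$ is a vertex of $D^y$. Suppose that $v$ is a vertex of $D^y$ and of $D^{y'}$, where $y\neq y'$. Then $v\notin Y$, and each of the sets $Y\setminus\{y\}$ and $Y\setminus\{y'\}$ lies in one component of $G-v$. These two sets meet, because $|Y|\geq 3$. So $v$ does not separate $Y$, contradicting \eqref{noncut}. Hence $D_h$ is disconnected.
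\end{proof}

The regularity is additive over connected components. Therefore a disconnected graph satisfies $\reg S/J_{m,G}\leq n-2$, with equality if and only if it has exactly two components and each of them has at most $m$ non-cut vertices.

Theorem~\ref{top} has no field independent analogue for the value $n-3$. To see this, let $\Sigma$ be the triangulation of the real projective plane on a set $Z$ of six vertices. Its minimal non-faces are ten subsets $F\subset Z$ of cardinality three.

\begin{Proposition}\label{field}
Let $G$ be obtained from the complete graph on $Z$ by adding, for each minimal non-face $F$ of $\Sigma$, a vertex $y_F$ whose neighbors are the elements of $F$. Thus $n=16$. Then $\reg S/J_{10,G}=13$ if $\chara K=2$, and $\reg S/J_{10,G}\leq 12$ otherwise.
\end{Proposition}

\begin{proof}
We determine $\widetilde H_j(D_h;K)$ for $j\leq 1$. Let $Y=\supp h$ and $e=h(V)-10$. We may assume that $e\geq 0$. The neighbors of $y_F$ form a clique. So if $y_F\notin Y$, then $D_h$ is a cone with apex $y_F$. Hence we may also assume that $Y$ contains all ten vertices $y_F$.

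If $e=0$, then $Y$ consists of these ten vertices, and $D_h=\Sigma$ by \eqref{ezero}.

Let $e\geq 1$, and let $\Gamma$ be the complex of all subsets of $Y$ with at most $e$ elements. If $Y=V$, then $D_h=\Gamma$ and $e\geq 6$, so that $D_h$ is simply connected. If $Y\neq V$, let $\Gamma'$ be the complex of all subsets of $V\setminus Y$ with at most two elements. The graph $G$ stays connected when at most two vertices are removed. Therefore the join $\Gamma*\Gamma'$ is a subcomplex of $D_h$, and it contains the $1$-skeleton of $D_h$. This join is simply connected, because $\Gamma'$ is connected and $\Gamma$ has a vertex. Hence $D_h$ is simply connected as well.

Thus only $\Sigma$ can contribute homology in degrees $j\leq 1$. It is connected, and $\widetilde H_1(\Sigma;K)\neq 0$ if and only if $\chara K=2$. Now apply Proposition~\ref{formula}.
\end{proof}

\section{Projective dimension of binomial edge ideals of almost maximal regularity}

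From now on $m=2$. We write $x_v,y_v$ for the two variables of the vertex $v$, and we set $\pd(G)=\projdim S/J_G$. We will use the following three facts.

A set $T\subset V$ is a {\em cut set} of $G$ if each $t\in T$ has neighbors in at least two components of $G-T$. For connected $G$, each cut set $T$, including $T=\emptyset$, defines a minimal prime of $J_G$ of height
\begin{equation}\label{height}
n+|T|-c(T),
\end{equation}
where $c(T)$ is the number of components of $G-T$, see \cite[Section 3]{HHHKR}. The largest height of a minimal prime is denoted by $\bight J_G$. It is a lower bound for $\pd(G)$.

A {\em block graph} is a graph all of whose blocks are complete. By \cite[Theorem 1.1]{EHH}, a block graph with $n$ vertices and $c$ components satisfies
\begin{equation}\label{block}
\pd(G)=n-c .
\end{equation}

For a vertex $v$ let $G_v$ be the graph obtained from $G$ by joining any two neighbors of $v$. By \cite[Lemma 4.8]{O} there is an exact sequence
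\[
0\to S/J_G\to S/J_{G_v}\oplus S/((x_v,y_v)+J_{G-v})\to S/((x_v,y_v)+J_{G_v-v})\to 0 .
\]
It implies that
\begin{equation}\label{ohtani}
\pd(G)\leq\max\{\pd(G_v),\ \pd(G-v)+2,\ \pd(G_v-v)+1\}.
\end{equation}

We begin by reading off from Theorem~\ref{top} which graphs have to be considered.

\begin{Lemma}\label{shapes}
Let $G$ be connected with $\reg S/J_G\geq n-2$. Then one of the following holds:
\begin{enumerate}
\item[(A)] $G$ is a block graph.
\item[(B)] $G-v$ is a path for some vertex $v$.
\item[(C)] $G$ consists of a cycle $u,p_1,\ldots,p_k,w,q_l,\ldots,q_1,u$ with $k,l\geq 2$, of two pendant paths of length $\geq 0$ attached at $u$ and at $w$, and possibly of one or both of the edges $\{p_1,q_1\}$ and $\{p_k,q_l\}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $B$ be a block of $G$. To each vertex $u\in B$ we assign a non-cut vertex of $G$. We take $u$ itself if possible, and otherwise a non-cut vertex in a component of $G-u$ which does not meet $B$. This assignment is injective, so $|B|\leq\nu(G)$. In particular, (A) holds if $\nu(G)\leq 3$.

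By Theorem~\ref{top} we may now assume that $G$ has a $2$-splitting $Y,C,P,Q$, where necessarily $Y=\{a,b\}$ with $a\neq b$. Every path from $a$ to $b$ contains $C$, and it contains $P$ or $Q$. Choose induced paths $\pi$ and $\rho$ from $a$ to $b$ such that $\pi$ avoids some vertex of $Q$ and $\rho$ avoids some vertex of $P$. Then $P\subset\pi$ and $Q\subset \rho$, so the two paths cover $V$. The sets $P'=\pi\setminus\rho$ and $Q'=\rho\setminus\pi$ are non-empty subsets of $P$ and $Q$. Hence every path from $a$ to $b$ contains $P'$ or $Q'$. If $P'$ or $Q'$ has only one element, then (B) holds. So we assume that both have at least two elements.

Let $u$ be the last vertex of the common initial part of $\pi$ and $\rho$, and let $w$ be the first vertex of their common final part. Let $p_1,\ldots,p_k$ and $q_1,\ldots,q_l$ be the vertices strictly between $u$ and $w$ on $\pi$ and on $\rho$, respectively. Since both paths are induced, we have $p_1,p_k\in P'$ and $q_1,q_l\in Q'$. Moreover $k,l\geq 2$.

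Suppose that $p_i$ and $q_j$ are equal or adjacent. Follow $\pi$ from $a$ to $p_i$, and then $\rho$ from $q_j$ to $b$. This walk contains $P'$ or $Q'$, so it contains $p_k$ or $q_1$. Hence $i=k$ or $j=1$. Exchanging the roles of $\pi$ and $\rho$ we get $j=l$ or $i=1$. It follows that $(i,j)$ is $(1,1)$ or $(k,l)$, and in particular $p_i\neq q_j$. Any other edge of $G$ has both ends on $\pi$ or both ends on $\rho$, and so belongs to one of these paths. This proves (C).
\end{proof}

The next lemma will take care of case (C). When two vertices are identified, we discard loops and repeated edges.

\begin{Lemma}\label{ring}
Let $G$ be a graph with $n$ vertices which is obtained from a connected block graph $L$ by identifying two distinct vertices $z$ and $z'$. Then $\pd(G)\leq n$.
\end{Lemma}

\begin{proof}
We use induction on the distance $d$ between $z$ and $z'$ in $L$. If $d=1$, then $G$ is a block graph, and we apply \eqref{block}.

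Let $d\geq 2$, and let $v$ be the neighbor of $z$ on a shortest path to $z'$. Since $L$ is a block graph, $z$ and $z'$ lie in different components of $L-v$. Hence $G-v$ is a block graph, and $\pd(G-v)\leq n-2$. The graphs $L_v$ and $L_v-v$ are connected block graphs in which $z$ and $z'$ have distance $d-1$. Identifying $z$ and $z'$ in them gives $G_v$ and $G_v-v$. By induction $\pd(G_v)\leq n$ and $\pd(G_v-v)\leq n-1$. The assertion follows from \eqref{ohtani}.
\end{proof}

For case (B) we need a class of graphs which is closed under the three operations in \eqref{ohtani}. Let $H$ be a disjoint union of paths, and let $A\subset V(H)$. We denote by $H^A$ the graph obtained from $H$ by joining any two vertices of $A$.

\begin{Definition}
Let $T\subset V(H)$. An {\em island} of $T$ is a component of $H-T$ which does not meet $A$, and $i(T)$ is the number of islands. We call $T$ an {\em $A$-cut} of $H$ if each $t\in T$ has a neighbor in an island, and each $t\in T\setminus A$ has two neighbors in $H-T$. Here neighbors are taken in $H$. We set
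\[
b(H,A)=\max\{|T|-i(T):\ T\text{ is an $A$-cut of }H\}.
\]
\end{Definition}

The empty set is an $A$-cut. Note also that $A$-cuts can be chosen independently on the components of $H$, and that $|T|-i(T)$ is additive over these components.

\begin{Proposition}\label{ears}
Let $H$ be a disjoint union of paths with $N$ vertices, and let $\emptyset\neq A\subset V(H)$. Then
\[
\pd(H^A)\leq N-1+b(H,A).
\]
\end{Proposition}

\begin{proof}
We proceed by induction on $N+|V(H)\setminus A|$. Suppose first that on each component of $H$ the vertices of $A$ are consecutive. Then $H^A$ is a block graph with $1+i(\emptyset)$ components, and the assertion follows from \eqref{block}.

Otherwise choose a component of $H$ on which the vertices of $A$ are not consecutive, and draw it from left to right. Let $u$ be the leftmost vertex of $A$ on it which has a left neighbor $w\notin A$. Let $A'$ be the union of $A$ and the set of neighbors of $u$ in $H$. Then
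\[
(H^A)_u=H^{A'},\qquad (H^A)_u-u=(H-u)^{A'\setminus\{u\}},\qquad H^A-u=(H-u)^{A\setminus\{u\}} .
\]
Since $w\in A'\setminus A$ and $|A|\geq 2$, the induction hypothesis applies to all three graphs. By \eqref{ohtani} it suffices to prove that
\begin{gather}
b(H,A')\leq b(H,A)\quad\text{and}\quad b(H-u,A'\setminus\{u\})\leq b(H,A),\label{first}\\
b(H-u,A\setminus\{u\})\leq b(H,A)-1.\label{second}
\end{gather}

For \eqref{first}, let $T$ be an $A'$-cut of $H$ or an $(A'\setminus\{u\})$-cut of $H-u$. In both cases $u\notin T$; in the first case this is because all neighbors of $u$ lie in $A'$. Each neighbor of $u$ outside $T$ lies in the component of $u$ in $H-T$. Therefore the islands of $T$ do not change when we consider $T$ with respect to $(H,A)$. A vertex $t\in T\cap (A'\setminus A)$ has two neighbors in $H-T$, namely $u$ and its neighbor in an island. Hence $T$ is an $A$-cut of $H$, and \eqref{first} follows.

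For \eqref{second}, let $T$ be an $(A\setminus\{u\})$-cut of $H-u$ for which $|T|-i(T)$ is maximal. Let $H_0$ be the component of $H-u$ containing $w$. By the choice of $u$, the set $A_0=A\cap H_0$ is an initial segment of $H_0$, possibly empty, and $w\notin A_0$.

We claim that the right neighbor of each $t\in T\cap H_0$ lies in an island. If $t\notin A_0$, then $t$ has a right neighbor outside $T$, and no vertex of $H_0$ to the right of $t$ belongs to $A$. If $t\in A_0$, then $t$ has no left neighbor outside $A$, so its neighbor in an island is the right one. This proves the claim.

Thus the contribution of $H_0$ to $|T|-i(T)$ is at most $0$. If $A_0=\emptyset$, it is at most $-1$, because then the left end of $H_0$ lies in a further island. These bounds are attained by taking for $T\cap H_0$ the last vertex of $A_0$ if $A_0\neq\emptyset$, and the empty set if $A_0=\emptyset$. For these choices $w$ lies in an island, and so we may assume that this holds for $T$. Then $T\cup\{u\}$ is an $A$-cut of $H$ with the same islands as $T$. This yields \eqref{second}.
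\end{proof}

We can now compute the projective dimension of all binomial edge ideals of almost maximal regularity. We write $N_G(v)$ for the set of neighbors of $v$ in $G$.

\begin{Theorem}\label{main}
Let $G$ be a graph on $n\geq 4$ non-isolated vertices with $\reg S/J_G=n-2$.
\begin{enumerate}
\item[(a)] $\projdim S/J_G=\bight J_G$. More precisely, this number equals
\begin{enumerate}
\item[(i)] $n-2$, if $G$ is disconnected;
\item[(ii)] $n-1$, if $G$ is a connected block graph;
\item[(iii)] $\max\{n,\ n-1+b(G-v,N_G(v))\}$, if $G$ is not a block graph and $G-v$ is a path;
\item[(iv)] $n$, in all other cases.
\end{enumerate}
\item[(b)] $n-2\leq\projdim S/J_G\leq\lfloor 4(n-1)/3\rfloor$, and each integer in this range is attained by such a graph.
\end{enumerate}
\end{Theorem}

\begin{proof}
(a) If $G$ is disconnected, then by Theorem~\ref{top} it has two components, each with at most two non-cut vertices. By the first paragraph of the proof of Lemma~\ref{shapes} these components are trees, and hence paths. So $J_G$ is a complete intersection of height $n-2$. This proves (i). Statement (ii) follows from \eqref{block} and from \eqref{height} with $T=\emptyset$.

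In case (iii) let $H=G-v$, $A=N_G(v)$ and $b=b(H,A)$. Let $H'$ be the union of $H$ and the isolated vertex $v$. Then $G_v=(H')^{A\cup\{v\}}$ and $b(H',A\cup\{v\})=b$. Moreover $G_v-v=H^A$ and $\pd(H)=n-2$. Proposition~\ref{ears} and \eqref{ohtani} give
\[
\pd(G)\leq\max\{n-1+b,\ n\}.
\]
We show that both numbers on the right are heights of minimal primes. Let $T$ be an $A$-cut of $H$. The components of $G-T$ are the islands of $T$ and the component of $v$, and $T$ is a cut set of $G$. By \eqref{height} it defines a minimal prime of height $n-1+|T|-i(T)$. So $n-1+b$ is such a height. Since $G$ is not a block graph, $A$ contains two non-adjacent vertices. If $t$ lies between them on $H$, then $\{v,t\}$ is a cut set of $G$ with $c(\{v,t\})=2$. It defines a minimal prime of height $n$.

In case (iv) the graph is of type (C), by Lemma~\ref{shapes}. Delete the edge $\{p_1,p_2\}$ and attach a new leaf to $p_2$. The resulting graph is connected, and its cycles are at most two disjoint triangles. So it is a block graph, and we recover $G$ by identifying the new leaf with $p_1$. Lemma~\ref{ring} gives $\pd(G)\leq n$. On the other hand, $\{p_1,q_l\}$ is a cut set whose removal leaves two components. It defines a minimal prime of height $n$.

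(b) Let $H$ be a path with $n-1$ vertices and $T$ an $A$-cut of $H$. Consider the subgraph of $H$ formed by the islands, the vertices of $T$, and the edges between $T$ and the islands. Its components are disjoint subpaths of $H$. On each of them islands and vertices of $T$ alternate, and each of them contains an island. So each contributes at most $1$ to $|T|-i(T)$. If it contributes $1$, then it has at least three vertices. It follows that
\begin{equation}\label{count}
b(H,A)\leq\min\left\{\left\lfloor\frac{n-1}{3}\right\rfloor,\ |V(H)\setminus A|\right\}.
\end{equation}
Since $\lfloor (n-1)/3\rfloor\geq 1$, the bounds in (b) now follow from (a).

The value $n-2$ is attained by the disjoint union of two paths. For the other values let $H$ be the path $1,2,\ldots,n-1$, and let $v$ be a further vertex. If $N_G(v)=\{1,2\}$, then $G$ is a block graph with $\nu(G)=3$. Thus $\reg S/J_G=n-2$ by Theorem~\ref{top}, and $\pd(G)=n-1$.

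Finally, for $1\leq s\leq\lfloor (n-1)/3\rfloor$ let
\[
N_G(v)=A=\{1,\ldots,n-1\}\setminus\{2,5,\ldots,3s-1\}.
\]
Then $G$ has a Hamiltonian cycle, so $\nu(G)=n$, and $\reg S/J_G\leq n-2$ by Theorem~\ref{top}. Equality holds, since $\reg S/J_G$ is at least the length of any induced path \cite[Theorem 1.1]{MM}. The set $T=\{3i-2,\,3i: 1\leq i\leq s\}$ is an $A$-cut with $s$ islands. Together with \eqref{count} this shows that $b(H,A)=s$. The graph $G$ is not a block graph, as $v,1,2,3$ is an induced cycle. Hence $\pd(G)=n-1+s$ by (a).
\end{proof}

A smallest counterexample to the conjecture of Ficarra and Sgroi is the graph in this proof with $n=10$ and $s=3$. It consists of the path $1,\ldots,9$ and a vertex adjacent to $1,3,4,6,7,9$. Here $\reg J_G=9$ and $\projdim J_G=11$.

The main theorem of \cite{FS} lists all pairs $(\projdim J_G,\reg J_G)$ with $\reg J_G\neq n-1$. They are the pairs in (i) and (ii) below. Theorem~\ref{main} supplies (iii).

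\begin{Corollary}\label{sizes}
Let $n\geq 4$. There exists a graph $G$ on $n$ non-isolated vertices with $\projdim J_G=p$ and $\reg J_G=r$ if and only if one of the following conditions holds:
\begin{enumerate}
\item[(i)] $r\in\{2,n\}$ and $p=n-2$;
\item[(ii)] $3\leq r\leq n-2$ and $\max\{n-r,\,r-2\}\leq p\leq 2n-5$;
\item[(iii)] $r=n-1$ and $n-3\leq p\leq\lfloor(4n-7)/3\rfloor$.
\end{enumerate}
\end{Corollary}

\end{document}
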